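\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Main Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bkappa}{\boldsymbol{\kappa}}
\newcommand{\bx}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title[Cyclic Schur multiple zeta values by reduction to columns]{Cyclic Schur multiple zeta values\\ by reduction to columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

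\begin{abstract}
We give a short proof of the cyclic Maesaka--Seki--Watanabe formula of Fan, Lin and Yu. The $\flat$-sum of a cyclic Young diagram turns out to be a sum over semi-standard tableaux on a stretched diagram. Both sides of the formula therefore have the same Jacobi--Trudi expansion, and it is enough to treat one column. That case follows from a one-line identity in two noncommuting variables. We then obtain their integral--series identity by dominated convergence, and their decomposition formula from the computation that gives the Jacobi--Trudi expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The aim of this paper is to simplify the proofs of the main theorems of Fan, Lin and Yu \cite{FLY} on cyclic Schur multiple zeta values. For positive integers $k_1,\ldots,k_r$ and $N$, put
\begin{align*}
\zeta_{<N}(k_1,\ldots,k_r)&=\sum_{0<n_1<\cdots<n_r<N}\frac1{n_1^{k_1}\cdots n_r^{k_r}},\\
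\zeta^\flat_{<N}(k_1,\ldots,k_r)&=\sum_{\substack{0<n_{i,1}\leq\cdots\leq n_{i,k_i}<N\ (1\leq i\leq r)\\ n_{i,k_i}<n_{i+1,1}\ (1\leq i<r)}}\ \prod_{i=1}^r\frac1{(N-n_{i,1})\,n_{i,2}\cdots n_{i,k_i}}.
\end{align*}
Maesaka, Seki and Watanabe \cite[Theorem~1.3]{MSW} discovered that these two sums are equal (see also Theorem~\ref{thm:msw}). When $k_r\geq2$, their formula becomes the iterated integral expression of a multiple zeta value as $N\to\infty$.

Nakasuji, Phuksuwan and Yamasaki \cite{NPY} replaced the chain $n_1<\cdots<n_r$ by a semi-standard Young tableau. For exponents that are constant on diagonals, Hirose, Murahara and Onozuka \cite{HMO} found an integral expression of the resulting series, and Yamamoto \cite[Theorem~3.6]{Y2} found its finite version. Fan, Lin and Yu extended both results to diagrams wrapped around a cylinder. Their setting, recalled in Section~\ref{sec:def}, also covers the cyclic multiple zeta values of Hirose, Murahara and Murakami \cite{HMM}. Their first theorem is the following.

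\begin{thmA}[\cite{FLY}]\label{thmA}
If $\bk$ is a diagonally constant index on a cyclic Young diagram, then $\zeta_{<N}(\bk)=\zeta^\flat_{<N}(\bk)$ for all $N\geq1$.
\end{thmA}

The proof in \cite{FLY} moves through the diagram one diagonal at a time. It writes both sums as traces and conjugates one matrix product into the other by a determinantal connector. The required transport relations rest on \cite[Lemmas~3.11 and~3.12]{Y2}, whose proofs distinguish the possible positions of two neighboring diagonals.

We use neither a connector nor transport relations. The summation range of the $\flat$-sum is defined by four kinds of inequalities between variables $n_{i,j,l}$. Our main observation (Lemma~\ref{lem:stretch}) is that these are just the usual row and column conditions for the pairs $(n_{i,j,l},l)$ in lexicographic order. A single Jacobi--Trudi formula then expresses both sides of Main Theorem~\ref{thmA} as the same polynomial in sums over one column, and for one column the theorem is the formula of \cite{MSW}. We prove that formula too, in a few lines, so the argument is self-contained.

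The other two theorems of \cite{FLY} now follow quickly. Their notation is explained in Sections~\ref{sec:integral} and~\ref{sec:decomp}.

\begin{thmA}[\cite{FLY}]\label{thmB}
If $\bk$ is moreover admissible, then $\zeta(\bk)=\lim_{N\to\infty}\zeta_{<N}(\bk)$ is finite and equals the integral $I(X_{\bk})$ of the associated $2$-labeled poset.
\end{thmA}

\begin{thmA}[\cite{FLY}]\label{thmC}
For a diagonally constant index $\bk$ on $(\lambda/\mu)_q$ and $N\geq1$,
\[
\zeta_{<N}(\bk)=\sum_{\nu\in\mathcal A}\sgn(\pi_\nu)\,\zeta_{<N}(\nu/\mu;\bkappa).
\]
For $\nu\in\mathcal A$, the diagrams $\nu/\mu$ and $\lambda/\mu$ have equally many boxes in each cyclic diagonal class, and hence the same multiset of exponents.
\end{thmA}

For Main Theorem~\ref{thmB}, dominated convergence replaces the estimates of Seki \cite{Se} used in \cite{FLY}. For Main Theorem~\ref{thmC}, no involution on lattice paths is needed.

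The Jacobi--Trudi formula that we use (Lemma~\ref{lem:JT}) is known. It goes back to Gessel and Krattenthaler \cite{GK}. With weights depending on the diagonal, it is the formula of Brubaker, Frieden, Pylyavskyy and Scrimshaw \cite[Section~6.1]{BFPS} for the cylindric loop Schur functions of Lam, Pylyavskyy and Sakamoto \cite{LPS}. We include a proof by exterior powers, which is the familiar fermionic form of the lattice path argument (compare \cite{Po,KS}); the operators in it are the whirls of \cite{LP}. Jacobi--Trudi formulas for ordinary Schur multiple zeta values appear in \cite{NPY}. The closest precedent for our reduction is \cite[Section~2]{Y2}, where Yamamoto derives the case of one row from the case of one column by showing that both sides obey the antipode identity. What we add is Lemma~\ref{lem:stretch}, which makes such a reduction possible for every shape, and the proof of Theorem~\ref{thm:msw}, which we have not seen elsewhere.

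Section~\ref{sec:background} fixes notation, and Section~\ref{sec:msw} treats one column. Main Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec:cyclic}, \ref{sec:integral} and~\ref{sec:decomp}, in this order.

\section{Multiple zeta values}\label{sec:background}

This section collects the notation for diagrams and integrals.

For partitions $\mu\subseteq\lambda$ with conjugates $\mu',\lambda'$, the skew diagram $\lambda/\mu$ consists of the boxes $(i,j)$ with $j\geq1$ and $\mu'_j<i\leq\lambda'_j$. The box $(i,j)$ lies in row $i$, in column $j$ and on diagonal $i-j$. A filling of a set of boxes by elements of a totally ordered set is \emph{semi-standard} if $T(i,j)\leq T(i,j+1)$ and $T(i,j)<T(i+1,j)$ for all adjacent boxes of the set. For a sequence $\bkappa=(k_d)_{d\in\Z}$ of positive integers, the \emph{Schur multiple harmonic sum} is
\begin{equation}\label{eq:schur}
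\zeta_{<N}(\lambda/\mu;\bkappa)=\sum_T\prod_{(i,j)\in\lambda/\mu}T(i,j)^{-k_{i-j}},
\end{equation}
summed over the semi-standard fillings of $\lambda/\mu$ by $1,\ldots,N-1$.

A \emph{$2$-labeled poset} is a finite poset $X$ whose elements carry labels $\bullet$ or $\circ$. It is \emph{admissible} if all minimal elements are $\bullet$ and all maximal elements are $\circ$. Following Yamamoto \cite{Y1}, put
\[
I(X)=\int_{\Delta_X}\omega(t)\,dt,\qquad
\omega(t)=\prod_{v\text{ labeled }\bullet}\frac1{1-t_v}\prod_{v\text{ labeled }\circ}\frac1{t_v},
\]
where $\Delta_X$ is the set of strictly increasing maps $t\colon X\to(0,1)$. We only need the fact that $I(X)$ is finite for admissible $X$ \cite[Corollary~2.4]{Y1}. Indeed, ordering the variables splits $I(X)$ into finitely many iterated integrals of multiple zeta values.

\section{The Maesaka--Seki--Watanabe formula}\label{sec:msw}

In this section we settle the case of one column. Earlier proofs use connected sums \cite{MSW}, difference equations in auxiliary parameters \cite{HMS}, or an identity of Kawashima \cite[Section~5]{Y2}. We compare two generating series instead. The series $S_N$ below is the standard one for multiple harmonic sums (see for instance \cite{Ma}).

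\begin{theorem}[{\cite[Theorem~1.3]{MSW}}]\label{thm:msw}
We have $\zeta_{<N}(k_1,\ldots,k_r)=\zeta^\flat_{<N}(k_1,\ldots,k_r)$ for all positive integers $k_1,\ldots,k_r$ and $N$.
\end{theorem}

\begin{proof}
In the ring $\mathcal R=\Q\langle\!\langle x,y\rangle\!\rangle$ of noncommutative power series, put
\[
a_n=n+y,\qquad b_n=(n-x)^{-1},\qquad c_n=n-x+y\qquad(n\geq1),
\]
and
\[
S_N=c_1b_1\,c_2b_2\cdots c_{N-1}b_{N-1},\qquad
F_N=a_{N-1}b_1\,a_{N-2}b_2\cdots a_1b_{N-1}.
\]
Their factors are
\[
c_nb_n=1+\sum_{k\geq1}\frac{yx^{k-1}}{n^k},\qquad
a_{N-n}b_n=\frac{N-n}{n}\Bigl(1+\frac y{N-n}\Bigr)\sum_{i\geq0}\frac{x^i}{n^i},
\]
and the scalars $(N-n)/n$ for $0<n<N$ have product $1$. So the word $yx^{k_1-1}\cdots yx^{k_r-1}$ has coefficient $\zeta_{<N}(k_1,\ldots,k_r)$ in $S_N$ and $\zeta^\flat_{<N}(k_1,\ldots,k_r)$ in $F_N$. As this word begins with $y$, it suffices to show that $F_N\equiv S_N$ modulo the right ideal $x\mathcal R$.

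Since $c_{m+n}=a_m+b_n^{-1}$, we have
\[
a_mb_nc_{m+n}=a_mb_na_m+a_m=c_{m+n}b_na_m.
\]
Use this to move $c_N$ from right to left through the factors of $F_N$:
\[
F_Nc_Nb_N=c_N\,(b_1a_{N-1})\cdots(b_{N-1}a_1)\,b_N=c_Na_N^{-1}F_{N+1}=(1-xa_N^{-1})F_{N+1}.
\]
Thus $F_{N+1}\equiv F_Nc_Nb_N$. Since $S_{N+1}=S_Nc_Nb_N$ and $F_1=S_1=1$, induction on $N$ finishes the proof.
\end{proof}

\section{Cyclic Schur multiple harmonic sums}\label{sec:cyclic}

Here we recall the two sums in Main Theorem~\ref{thmA} and reduce their equality to Theorem~\ref{thm:msw}.

\subsection{Cyclic Young diagrams and tableaux}\label{sec:def}

The following definitions are those of \cite{FLY}.

\begin{definition}
Let $\lambda$ have $r$ parts, put $w=\lambda_1$, and let $\mu\subseteq\lambda$ satisfy $\mu_1<w$ and $\mu_r=0$. Fix an integer $q\geq\max\{\lambda'_1-\lambda'_w,\ \mu'_1-\mu'_w\}$ and put $s=w+q$. The \emph{periodic diagram} $D$ is the union of the images of $\lambda/\mu$ under all powers of the translation $(i,j)\mapsto(i+q,j-w)$. Its quotient by this translation is the \emph{cyclic Young diagram} $(\lambda/\mu)_q$. A \emph{cyclic diagonal class} is formed by the boxes with a given value of $i-j$ modulo $s$.

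A \emph{diagonally constant index} $\bk$ gives the box $(i,j)\in D$ the exponent $k_{i-j}$, where $\bkappa=(k_d)_{d\in\Z}$ is an $s$-periodic sequence of positive integers. On classes without boxes we take $k_d=1$.
\end{definition}

\begin{definition}
The sum $\zeta_{<N}(\bk)$ is the right side of \eqref{eq:schur}, with $T$ running over the periodic semi-standard fillings of $D$ by $1,\ldots,N-1$.

The \emph{layers} of a box $(i,j)\in D$ are the triples $(i,j,l)$ with $1\leq l\leq k_{i-j}$. Consider the periodic fillings $n$ of the layers by $1,\ldots,N-1$ such that, with $k=k_{i-j}$,
\begin{align}
n_{i,j,l}&\leq n_{i,j,l+1},& n_{i-1,j-1,l+1}&<n_{i,j,l}\qquad(1\leq l<k),\label{eq:inner}\\
n_{i,j,k}&<n_{i+1,j,1},& n_{i,j-1,1}&\leq n_{i,j,k}\label{eq:outer}
\end{align}
whenever both layers exist. Summing over these fillings, put
\[
\zeta^\flat_{<N}(\bk)=\sum_n\prod_{(i,j)\in\lambda/\mu}\frac1{(N-n_{i,j,1})\,n_{i,j,2}\cdots n_{i,j,k_{i-j}}}.
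\]
\end{definition}

Write $\bx dj=(d+j,j)$ for the box on diagonal $d$ in column $j$. Its lower neighbor is $\bx{d+1}j$, and its left neighbor is $\bx{d+1}{j-1}$. A \emph{boundary} of period $(w,s)$ is a strictly decreasing sequence of integers $C=(C_j)_{j\in\Z}$ with $C_{j+w}=C_j-s$. Two boundaries $A\leq B$ enclose the diagram
\[
D(A,B)=\{\bx dj\mid A_j<d\leq B_j\},
\]
which is invariant under $\bx dj\mapsto\bx{d+s}{j-w}$. By the condition on $q$, the numbers
\begin{equation}\label{eq:AB}
A_j=\mu'_j-j,\qquad B_j=\lambda'_j-j\qquad(1\leq j\leq w)
\end{equation}
extend to boundaries, and then $D=D(A,B)$.

\subsection{A Jacobi--Trudi formula}

Let $A\leq B$ be any boundaries of a common period $(w,s)$. Let $E$ be a finite totally ordered set, and let $f_d\colon E\to\Q$ $(d\in\Z)$ be functions with $f_{d+s}=f_d$. Put
\[
Z(A,B)=\sum_T\prod_{j=1}^w\prod_{A_j<d\leq B_j}f_d(T\bx dj),\qquad
h(a,b)=\sum_{t_{a+1}<\cdots<t_b\text{ in }E}\ \prod_{a<d\leq b}f_d(t_d),
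\]
where $T$ runs over the periodic semi-standard fillings of $D(A,B)$ by $E$. Here $h(a,a)=1$, and $h(a,b)=0$ for $a>b$.

\begin{lemma}[\cite{GK,BFPS}]\label{lem:JT}
We have
\[
Z(A,B)=\sum_{\substack{\rho\in\Z^w\\ \rho_1+\cdots+\rho_w=0}}\det\bigl(h(A_i,B_j+s\rho_j)\bigr)_{1\leq i,j\leq w}.
\]
\end{lemma}

\begin{proof}
Let $E=\{1,\ldots,m\}$. Encode a periodic filling with strictly increasing columns by the sequences $A=C^0,C^1,\ldots,C^m=B$, where $C^t_j-A_j$ counts the entries $\leq t$ in column $j$. Each $C^t-C^{t-1}$ is a $w$-periodic sequence of zeros and ones. The inequalities $C^t_j\leq d\leq C^t_{j+1}$ say precisely that $\bx{d+1}j$ is a box with entry $>t$ and its right neighbor $\bx d{j+1}$ is a box with entry $\leq t$. Hence the filling is semi-standard if and only if every $C^t$ is a boundary.

Let $V$ be the free $\Q[z^{\pm1}]$-module on $e_1,\ldots,e_s$, and define $e_d$ for all $d\in\Z$ by $e_{d+s}=ze_d$. Define endomorphisms of $V$ by
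\[
M_te_d=e_d+f_{d+1}(t)e_{d+1},\qquad M=M_m\cdots M_1,
\]
so that $Me_a=\sum_bh(a,b)e_b$. They also act on $\bigwedge^wV$, the exterior power over $\Q[z^{\pm1}]$. Write $e_C=e_{C_1}\wedge\cdots\wedge e_{C_w}$. For a boundary $C$,
\begin{equation}\label{eq:step}
M_te_C=\sum_{C'}\Bigl(\prod_{\substack{1\leq j\leq w\\ C'_j=C_j+1}}f_{C'_j}(t)\Bigr)e_{C'},
\end{equation}
where $C'-C$ runs over the $w$-periodic sequences of zeros and ones. If $C'$ is not a boundary, then $C'_j=C'_{j+1}$ for some $1\leq j\leq w$. In that case $e_{C'}=0$: for $j<w$ a factor is repeated, and for $j=w$ the first factor is $z$ times the last. Iterating \eqref{eq:step} therefore produces exactly the chains of boundaries described above, and
\begin{equation}\label{eq:wedge}
\sum_{\text{boundaries }C\geq A}Z(A,C)\,e_C=Me_A=\sum_{\beta\in\Z^w}\Bigl(\prod_{i=1}^wh(A_i,\beta_i)\Bigr)e_\beta.
\end{equation}

It remains to extract the coefficient of $e_B$. The numbers $B_1,\ldots,B_w$ are distinct modulo $s$, so $e_{B_1},\ldots,e_{B_w}$ extend to a basis of $V$ made of vectors $e_d$. In the induced basis of $\bigwedge^wV$, let $\varphi$ be the constant term in $z$ of the coordinate at $e_B$. Then
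\begin{equation}\label{eq:phi}
\varphi(e_\beta)=
\begin{cases}
\sgn(\pi)&\text{if $\beta_i\equiv B_{\pi(i)}\pmod s$ for some $\pi\in\mathfrak S_w$, and }\sum_i\beta_i=\sum_iB_i,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
with $i$ running from $1$ to $w$. A boundary $C$ with the same residues as $B$ has the same set of values. So $C_j=B_{j+c}$ for some $c$, and $\sum_iC_i=\sum_iB_i-cs$. Thus $\varphi(e_C)=0$ for every boundary $C\neq B$. Applying $\varphi$ to \eqref{eq:wedge} proves the lemma.
\end{proof}

\subsection{Proof of Main Theorem A}

Return to the boundaries \eqref{eq:AB}. We stretch the diagonal $d$ into $k_d$ diagonals. Define a strictly increasing sequence $(K_d)_{d\in\Z}$ by $K_0=0$ and $K_d-K_{d-1}=k_d$, and put $H=K_s$. Then $K_{d+s}=K_d+H$, so
\[
A^\flat_j=K_{A_j},\qquad B^\flat_j=K_{B_j}
\]
are boundaries of period $(w,H)$. Every integer $p$ is uniquely of the form $K_{d-1}+l$ with $1\leq l\leq k_d$, and we put $\ell(p)=l$. Give $E^\flat=\{1,\ldots,N-1\}\times\{1,\ldots,H\}$ the lexicographic order, and set
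\[
f^\flat_p(n,l)=
\begin{cases}
1/(N-n)&\text{if }l=\ell(p)=1,\\
1/n&\text{if }l=\ell(p)>1,\\
0&\text{if }l\neq\ell(p).
\end{cases}
\]
These weights are $H$-periodic in $p$. Let $Z^\flat$ and $h^\flat$ be the sums $Z$ and $h$ formed with them.

\begin{lemma}\label{lem:stretch}
We have $Z^\flat(A^\flat,B^\flat)=\zeta^\flat_{<N}(\bk)$, and $h^\flat(K_a,K_b)=\zeta^\flat_{<N}(k_{a+1},\ldots,k_b)$ for $a<b$.
\end{lemma}

\begin{proof}
The map $(i,j,l)\mapsto\bx{K_{i-j-1}+l}{j}$ identifies the layers of $D$ with the boxes of $D(A^\flat,B^\flat)$, compatibly with the two translations. A filling of $D(A^\flat,B^\flat)$ has nonzero weight exactly when its entry at each $(i,j,l)$ has the form $(n_{i,j,l},l)$. Its weight is then the summand of $\zeta^\flat_{<N}(\bk)$. We compare each entry with its lower and left neighbors. Put $k=k_{i-j}$.

For $l<k$, these neighbors of $(i,j,l)$ are $(i,j,l+1)$ and $(i-1,j-1,l+1)$. The semi-standard conditions read
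\[
(n_{i,j,l},\,l)<(n_{i,j,l+1},\,l+1),\qquad (n_{i-1,j-1,l+1},\,l+1)\leq(n_{i,j,l},\,l),
\]
which is \eqref{eq:inner}. For $l=k$, the neighbors are $(i+1,j,1)$ and $(i,j-1,1)$. The conditions read
\[
(n_{i,j,k},\,k)<(n_{i+1,j,1},\,1),\qquad (n_{i,j-1,1},\,1)\leq(n_{i,j,k},\,k),
\]
which is \eqref{eq:outer}. This gives the first equality. The two column conditions alone give the second.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thmA}]
Take $E=\{1,\ldots,N-1\}$ and $f_d(n)=n^{-k_d}$. Then $Z(A,B)=\zeta_{<N}(\bk)$, and $h(a,b)=\zeta_{<N}(k_{a+1},\ldots,k_b)$ for $a<b$. By Theorem~\ref{thm:msw} and Lemma~\ref{lem:stretch}, we have $h^\flat(K_a,K_b)=h(a,b)$ for $a<b$, and this is trivial for $a\geq b$. Since $B^\flat_j+H\rho_j=K_{B_j+s\rho_j}$, two applications of Lemma~\ref{lem:JT} give
\[
\zeta^\flat_{<N}(\bk)=\sum_\rho\det\bigl(h^\flat(K_{A_i},K_{B_j+s\rho_j})\bigr)
=\sum_\rho\det\bigl(h(A_i,B_j+s\rho_j)\bigr)=\zeta_{<N}(\bk).\qedhere
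\]
\end{proof}

\begin{example}
Let $\lambda=(2,2)$, $\mu=\varnothing$ and $q=1$, with $k_0=2$ and $k_{\pm1}=1$. One period of the stretched tableau is
\[
\begin{array}{|c|c|}\hline
(n_{1,1,1},1)&(n_{1,2,1},1)\\\hline
(n_{1,1,2},2)&(n_{2,2,1},1)\\\hline
(n_{2,1,1},1)&(n_{2,2,2},2)\\\hline
\end{array}\,,
\]
and the top right box is glued to the left of the bottom left box. Here $(A_1,A_2)=(-1,-2)$ and $(B_1,B_2)=(1,0)$. Only $\rho=(0,0)$ and $\rho=(-1,1)$ contribute, so
\[
\xi(\bk)=\xi(2,1)\,\xi(1,2)-\xi(2)\,\xi(1,2,1)-\xi(2,1,1,2)
\]
both for $\xi=\zeta_{<N}$ and for $\xi=\zeta^\flat_{<N}$.
\end{example}

\section{The integral--series identity}\label{sec:integral}

In this section we recall the poset $X_{\bk}$ of \cite{FLY} and pass to the limit in Main Theorem~\ref{thmA}.

A \emph{cyclic corner} is the class of a box of $D$ whose right and lower neighbors are both outside $D$. If there are cyclic corners, $\bk$ is \emph{admissible} when each has exponent at least $2$. If there are none, $\bk$ is \emph{admissible} when the exponents in every row of $\lambda/\mu$ add up to at least $2$.

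Let $G_{\bk}$ be the directed graph on the layers modulo translation, with an arrow $u\to v$ for each comparison $n_u<n_v$ or $n_u\leq n_v$ in \eqref{eq:inner} and \eqref{eq:outer}. Label a layer $\bullet$ if $l=1$, and $\circ$ otherwise. Note that $H\geq s\geq w$. As in \cite{FLY}, there are two cases for an admissible $\bk$.

\smallskip
\emph{The case $H>w$.} In the stretched diagram every arrow points down or to the right. The translation-invariant function $\bx pj\mapsto wp+Hj$ increases along it by $w$ or by $H-w$. So $G_{\bk}$ has no directed cycle, and $X_{\bk}$ is defined as its vertex set ordered by reachability. This poset is admissible. Indeed, a layer with $l\geq2$ receives an arrow from the previous layer. A layer $(i,j,1)$ sends an arrow to the next layer if $k_{i-j}\geq2$. If $k_{i-j}=1$, then $(i,j)$ is not a cyclic corner, and \eqref{eq:outer} supplies an arrow to a layer of its lower or right neighbor.

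\smallskip
\emph{The case $H=w$.} Now all $k_d$ equal $1$ and $q=0$, which forces $\lambda/\mu$ to be the rectangle $(w^r)$. Each row is a directed cycle of $G_{\bk}$. There is no cyclic corner, so $w\geq2$. Here $X_{\bk}$ is defined as the chain with labels $(\bullet\circ^{w-1})^r$, read from the bottom.

\begin{lemma}\label{lem:limit}
Let $X$ be an admissible $2$-labeled poset. For $N\geq2$, let $\mathcal F_N$ be a set of weakly increasing maps $n\colon X\to\{1,\ldots,N-1\}$ containing all the strictly increasing ones. Then
\[
\lim_{N\to\infty}\sum_{n\in\mathcal F_N}u_N(n)=I(X),\qquad\text{where}\quad
u_N(n)=\prod_{v\text{ labeled }\bullet}\frac1{N-n_v}\prod_{v\text{ labeled }\circ}\frac1{n_v}.
\]
\end{lemma}

\begin{proof}
Put $L=N-1$. For $n\in\mathcal F_N$, let $Q_n$ be the set of $t\in\Delta_X$ with $\lceil Lt_v\rceil=n_v$ for all $v$. Since $n$ is weakly increasing, $Q_n$ contains the point $((n_v-1+t'_v)/L)_v$ for every $t'\in\Delta_X$. Hence $\vol Q_n\geq L^{-|X|}\vol\Delta_X>0$. If $n$ is injective, then $\vol Q_n=L^{-|X|}$.

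Let $g_N$ equal $u_N(n)/\vol Q_n$ on each $Q_n$ and vanish on the rest of $\Delta_X$. The sum in the lemma is $\int_{\Delta_X}g_N$. On $Q_n$ we have $n_v\geq Lt_v$ and $N-n_v\geq L(1-t_v)$, so
\[
0\leq g_N\leq\omega/\vol\Delta_X,
\]
and the right side is integrable. If $t\in\Delta_X$ has distinct coordinates, then for large $N$ the map $n=(\lceil Lt_v\rceil)_v$ is injective and strictly increasing. Hence $g_N(t)=L^{|X|}u_N(n)\to\omega(t)$. The dominated convergence theorem gives the result.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thmB}]
If $H>w$, then $\zeta_{<N}(\bk)=\zeta^\flat_{<N}(\bk)$ by Main Theorem~\ref{thmA}. If $H=w$, then every row of a periodic tableau is constant, so
\[
\zeta_{<N}(\bk)=\zeta_{<N}(\underbrace{w,\ldots,w}_r)=\zeta^\flat_{<N}(\underbrace{w,\ldots,w}_r)
\]
by Theorem~\ref{thm:msw}. In both cases the $\flat$-sum is a sum as in Lemma~\ref{lem:limit} for $X=X_{\bk}$. Therefore $\zeta_{<N}(\bk)\to I(X_{\bk})<\infty$.
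\end{proof}

\section{A finite decomposition formula}\label{sec:decomp}

In this section we read off Main Theorem~\ref{thmC} from the proof of Lemma~\ref{lem:JT}. Let $\mathcal A$ be the set of partitions $\nu\supseteq\mu$ with $\nu_1\leq w$ and $|\nu|=|\lambda|$ for which some $\pi_\nu\in\mathfrak S_w$ satisfies
\[
\nu'_j-j\equiv B_{\pi_\nu(j)}\pmod s\qquad(1\leq j\leq w).
\]
This permutation is unique, because $B_1,\ldots,B_w$ are distinct modulo $s$.

\begin{proof}[Proof of Main Theorem~\ref{thmC}]
Take $f_d(n)=n^{-k_d}$ and expand $Me_A$ by \eqref{eq:step} once more. This time discard only the terms with $C'_j=C'_{j+1}$ for some $1\leq j<w$. What remains are the chains of strictly decreasing $w$-tuples. These encode semi-standard fillings of the columns $1,\ldots,w$ with no condition between columns $w$ and $w+1$, that is, ordinary skew tableaux. Hence
\[
Me_A=\sum_{\nu\supseteq\mu,\ \nu_1\leq w}\zeta_{<N}(\nu/\mu;\bkappa)\;e_{\nu'_1-1}\wedge\cdots\wedge e_{\nu'_w-w}.
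\]
Apply $\varphi$. The left side gives $Z(A,B)=\zeta_{<N}(\bk)$ by \eqref{eq:wedge}. The right side gives the asserted sum over $\mathcal A$ by \eqref{eq:phi}.

For the last assertion we count as in \cite{FLY}. The diagram $\nu/\mu$ has
\[
\sum_{j=1}^w\Bigl(\Bigl\lfloor\frac{\nu'_j-j-c}s\Bigr\rfloor-\Bigl\lfloor\frac{A_j-c}s\Bigr\rfloor\Bigr)
\]
boxes on the diagonals congruent to $c$ modulo $s$. This number depends only on the sum of the integers $\nu'_j-j$ and on the multiset of their residues. For $\nu\in\mathcal A$, both are the same as for $\lambda$.
\end{proof}

\end{document}
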